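\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{res}{Remarks}[section]
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\ee{\mathbf e}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cU{\mathcal U}
\def\bU{\overline U}
\def\bu{\overline u}

\title[Arbitrary blow-up sets]{Arbitrary blow-up sets in reaction-diffusion equations and systems with power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35K57, 35K58, 35B50}
\keywords{Reaction-diffusion systems, semilinear heat equation, blow-up set, regional blow-up, boundary blow-up}

\begin{document}

\begin{abstract}
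We ask which sets can be blow-up sets for the system
$$u_t-\delta\Delta u=v^p,\qquad v_t-\Delta v=u^q$$
and for its small perturbations. For all $p,q>1$ and $\delta>0$ we prove the following.

(i) Every nonempty compact subset of a bounded domain is the exact blow-up set of a positive solution, once the reaction terms are multiplied by a suitable smooth, time-independent weight $a(x)$, arbitrarily close to $1$. The same is true for the single equation $u_t-\Delta u=a(x)u^p$. In particular, a power nonlinearity can produce regional blow-up.

(ii) In an interval, and for radial sets in a ball, the same is achieved by an autonomous, cooperative, real analytic perturbation which is arbitrarily small in the Schwartz class.

(iii) On the other hand, for autonomous systems, blow-up cannot occur where the solution is strictly monotone in one direction. Hence the blow-up set is compact in a convex domain, without any assumption on the blow-up rate.
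\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem and main results}
This paper is concerned with the blow-up set of nonnegative solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-\delta\Delta u=F,&x\in\Omega,\ t>0,\\
v_t-\Delta v=G,&x\in\Omega,\ t>0,\\
u=v=0,&x\in\partial\Omega,\ t>0,\\
(u,v)(0,x)=(u_0,v_0)(x),&x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain, $\delta>0$, and $0\le u_0,v_0\in L^\infty(\Omega)$. The model case is
\begin{equation}\label{LE}
F=v^p,\qquad G=u^q,\qquad p,q>1.
\end{equation}
When $p=q$, $\delta=1$ and $u_0=v_0$, it reduces to the equation $u_t-\Delta u=u^p$.

Suppose that the maximal existence time $T$ is finite. The \emph{blow-up set} consists of the points $x_0\in\overline\Omega$ such that $u+v$ is unbounded in every neighborhood of $(T,x_0)$. The system of ODEs associated with \eqref{LE} has the solution
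\begin{equation}\label{ODE}
U^*(t)=\bigl(A_1(T-t)^{-\alpha},\,A_2(T-t)^{-\beta}\bigr),\qquad
\alpha=\frac{p+1}{pq-1},\quad \beta=\frac{q+1}{pq-1},
\end{equation}
where $A_1,A_2>0$ are determined by $\alpha A_1=A_2^p$ and $\beta A_2=A_1^q$. Blow-up is of type~I if $(u,v)\le CU^*$. Inequalities between vectors are always meant componentwise.

For the single equation with a power nonlinearity, the known results say that blow-up sets are thin. Single-point blow-up goes back to Weissler \cite{We} and to Friedman and McLeod \cite{FM}, who also excluded boundary blow-up in convex domains. In one dimension, Chen and Matano \cite{CM} proved that the blow-up set is finite, for a class of autonomous nonlinearities containing the powers. For the Cauchy problem with Sobolev subcritical $p$, Vel\'azquez \cite{Ve} proved that its $(n-1)$-dimensional measure is locally finite, unless the solution is independent of $x$. Finite sets and spheres do occur \cite{Me,GK}; see \cite{MZ} for restrictions near non-isolated points. Blow-up on a set with nonempty interior is a familiar feature of weakly superlinear terms such as $u\log^2u$ \cite{La,GV,LS}. For the equation $u_t-\Delta u=a(x)u^p$, the rate and the location of blow-up were studied in \cite{CER,CZ,GS}.

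Less is known for the system \eqref{P}--\eqref{LE}. Single-point blow-up of radially decreasing solutions was proved by Friedman and Giga \cite{FG} for $p=q$ and $n=\delta=1$, and by Souplet \cite{So} for type~I solutions with $\delta=1$. Mahmoudi, Souplet and Tayachi \cite{MST} obtained it for all $p,q>1$ and $\delta>0$, with no assumption on the rate, and for a large class of cooperative nonlinearities. Without symmetry, local asymptotics were obtained in \cite{AHV,Za} under restrictions on the parameters, and a stable single-point solution was constructed in \cite{GNZ}. Boundary blow-up of type~I solutions was studied in \cite{FIM}. The type~I estimate was recently proved for $\delta=1$, $\min(p,q)\le2$ and subcritical $(p,q)$ in \cite{GPWY}.

These works lead to a natural question. Does power-like growth of the reaction force the blow-up set to be thin, monotonicity of the solution being only a convenience of the proofs? We show that the answer is negative, for arbitrarily small smooth perturbations of \eqref{LE}, and already for the single equation.

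\begin{thm}\label{T1}
Let $n\ge1$, $p,q>1$ and $\delta>0$. Let $K_0\subset\Omega$ be compact, and let $\zeta\in C_c^\infty(\Omega)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $K_0$. Let $\mathcal V$ be a neighborhood of $0$ in $C^\infty(\overline\Omega)$. Then the following holds for all sufficiently small $T>0$.

For every nonempty compact set $K\subset K_0$ there is a positive function $a\in1+\mathcal V$ such that the solution of \eqref{P} with
$$F=a(x)v^p,\qquad G=a(x)u^q,\qquad (u_0,v_0)=\zeta\,U^*(0)$$
blows up at time $T$, and its blow-up set is exactly $K$. Moreover,
\begin{equation}\label{rate}
(u,v)\le\tfrac32U^*\ \hbox{ in }[0,T)\times\Omega,\qquad (u,v)\ge\tfrac14U^*\ \hbox{ in }[0,T)\times K.
\end{equation}
If $p=q$ and $\delta=1$, then $u=v$, so the result holds for the equation $u_t-\Delta u=a(x)u^p$.
\end{thm}

Thus $K$ may be a ball, or a Cantor set of any dimension, while the initial data and the blow-up time stay the same. In particular, the conclusions of Chen--Matano and of Vel\'azquez do not survive $C^\infty$-small perturbations of the coefficient.

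For systems, dependence on $x$ is not even needed. Let $\mathcal S$ denote the Schwartz space on $\R^2$.

\begin{thm}\label{T2}
Let $p,q>1$, $\delta>0$, and let $K\subset\Omega$ be nonempty and compact. Assume either that $\Omega$ is an interval, or that $\Omega$ is a ball centered at $0$ and $K$ is radially symmetric. Then, in every neighborhood of $0$ in $\mathcal S$, there are functions $\phi_1,\phi_2$, which extend to entire functions on $\mathbb C^2$, such that \eqref{P} with
\begin{equation}\label{pert}
F=\bigl(1+\phi_1(u,v)\bigr)v^p,\qquad G=\bigl(1+\phi_2(u,v)\bigr)u^q
\end{equation}
has a solution with data $0\le u_0,v_0\in C_c^\infty(\Omega)$ which blows up exactly on $K$ and satisfies \eqref{rate}. In the second case the solution is radial.
\end{thm}

Our last theorem goes in the opposite direction. We consider autonomous nonlinearities $F,G\in C^1([0,\infty)^2)$ such that, for some $c_1,c_2>0$ and $\lambda>1$,
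\begin{equation}\label{class}
\left\{
\begin{array}{llll}
c_1v^p\le F\le c_2(1+v^p),&F_v\ge0,&F_u\ge-c_2,&vF_v\ge\lambda F\ \hbox{ if }v\ge c_2,\\[1mm]
c_1u^q\le G\le c_2(1+u^q),&G_u\ge0,&G_v\ge-c_2,&uG_u\ge\lambda G\ \hbox{ if }u\ge c_2.
\end{array}\right.
\end{equation}
This class contains \eqref{LE}. It also contains \eqref{pert} when $\phi_1,\phi_2$ are small in $\mathcal S$.

\begin{thm}\label{T3}
Let $p,q>1$, $\delta>0$ and assume \eqref{class}. Let $\mathcal O\subset\R^n$ be open and let $(u,v)$ be a nonnegative classical solution of the two equations in \eqref{P} on $(t_0,T)\times\mathcal O$. Assume that $\partial_eu<0$ and $\partial_ev<0$ there, for some unit vector $e$. Then no point of $\mathcal O$ is a blow-up point.
\end{thm}

\begin{cor}\label{C}
Let $p,q>1$, $\delta>0$, assume \eqref{class}, and let $\Omega$ be convex.

(i) The blow-up set of any nonnegative solution of \eqref{P} is a compact subset of $\Omega$.

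(ii) If $\Omega,u_0,v_0$ are symmetric in $x_1$, and $u_0,v_0$ are nonincreasing in $|x_1|$, then the blow-up set lies in $\{x_1=0\}$.

(iii) If $\Omega$ is an interval, then the blow-up sets of systems of class \eqref{class} are exactly the nonempty compact subsets of $\Omega$. If $\Omega$ is a ball, the same is true for radial solutions and radial sets.
\end{cor}

\begin{res}
(i) Small perturbations \eqref{pert} satisfy all the hypotheses on $F,G$ in \cite[Theorem~1.2]{MST}. So the system of Theorem~\ref{T2} has single-point blow-up for all radially decreasing blowing-up solutions, and yet it has a radial solution blowing up on $K$. The monotonicity assumption in \cite{MST} therefore cannot be removed. For \eqref{LE}, the single-point result of \cite{MST} follows from Corollary~\ref{C}(ii).

(ii) The perturbations depend on $K$, and no stability of the solutions is claimed. We do not decide whether the blow-up set of the unperturbed system \eqref{P}--\eqref{LE} always has measure zero. Theorems~\ref{T1} and~\ref{T2} show that a proof of this cannot be stable under smooth perturbations.
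\end{res}

\subsection{Outline of proof}
For wave and Schr\"odinger equations, blow-up on an arbitrary compact set was obtained in \cite{KV,CMZ,CHM} by solving backward from the singular time. A parabolic problem has to be solved forward, and its solution must then blow up at all points of $K$ at precisely the same instant. We proceed as follows.

(i) We start from a supersolution $\bU$ which blows up \emph{everywhere} at time $T$. We tie the solution to $\bU$ by a strong artificial damping, acting in a neighborhood of $K$ which shrinks to $K$ as $t\to T$. A barrier shows that the force exerted by the damping is exponentially small in $T-t$. Away from $K$, the solution stays below a delayed copy of $\bU$, hence remains bounded.

(ii) Any force $R(t,x)$ of this size can be built into the equation, up to a harmless error. For Theorem~\ref{T1} we convert it into a time-independent weight. This is a singular version of the inverse source problem with final data (cf.~\cite{Ru,Is}), and we solve it one Fourier mode at a time.

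(iii) For Theorem~\ref{T2} we use a feature which the single equation lacks: the ODE solution $U^*$ has a stable mode. We let the amplitude of this mode vary with $x$, by means of a Fuchsian expansion in the spirit of \cite{KL}. The value $\bU(t,x)$ then determines $t$ and $x$ (or $|x|$), so that $R$ becomes a function of $(u,v)$. Whitney's approximation method \cite{Wh} makes this function entire.

(iv) By Schauder's theorem we can make the force built into the equation equal to the force exerted by the damping. The artificial terms then cancel.

(v) For Theorem~\ref{T3} we prove $-\partial_eu\ge cu^{1+\nu}$ with $\nu>0$ small, which is the type of inequality used in \cite{FM,FG,MST}. However, we need neither a type~I bound nor a comparison of $u$ with $v$. We use instead Kaplan's estimate and a splitting of the Duhamel integral, as in Hedberg's inequality \cite{He}.

Section~2 contains steps (i) and (iv), and reduces Theorems~\ref{T1} and~\ref{T2} to two propositions. These are proved in Sections~3 and~4. Section~5 contains the proofs of Theorem~\ref{T3} and Corollary~\ref{C}. For the comparison principle for cooperative systems and for parabolic estimates we refer to \cite{QS}.

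\section{Proof of Theorems \ref{T1} and \ref{T2} assuming the existence of suitable supersolutions}

We write $U=(u_1,u_2)=(u,v)$ and
$$f(U)=(v^p,u^q),\qquad D={\rm diag}(\delta_1,\delta_2)={\rm diag}(\delta,1),\qquad (\alpha_1,\alpha_2)=(\alpha,\beta).$$
Note that $p\beta=\alpha+1$ and $q\alpha=\beta+1$. We set
$$\tau=T-t,\qquad \gamma=\min(1/4,\alpha),\qquad r=\tau^\gamma,\qquad \omega=e^{-1/r}.$$
The time $T$ is always small; in particular $r\le1/4$ on $[0,T)$. For Theorem~\ref{T2} we take $K_0=K$ and fix $\zeta$ as in Theorem~\ref{T1}, radial in the radial case.

Let $d$ be a regularized distance to $K$ \cite[Chapter~VI]{St}. It is comparable to ${\rm dist}(\cdot,K)$ and smooth outside $K$, with $|\nabla d|\le C$ and $|\nabla^2d|\le C/d$. All these constants depend only on $n$. In the radial case we average $d$ over rotations. Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
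$$\chi(t,x)=\chi_0\Bigl(\frac{d(x)-r}{r^2}\Bigr),\qquad Z_j=\bigl\{(t,x):\ 0\le t<T,\ d(x)\le r+jr^2\bigr\}.$$

Let $Q(t,x)=[t-\tau^2,t]\times B(x,\tau)$. For $N\ge1$, let $\cK_N$ be the set of continuous functions $R:(-\infty,T)\times\R^n\to\R^2$ which vanish for $t\le0$ and satisfy
\begin{equation}\label{KN}
0\le R\le\tfrac12\tau^{-2}\chi\,U^*,\qquad \|R\|_{C^{1/2}(Q(t,x))}\le\tau^{-N}\omega,
\qquad 0\le t<T,\ x\in\R^n.
\end{equation}
Here $C^{1/2}$ is the usual H\"older space in the variables $(t,x)$. In the radial case of Theorem~\ref{T2} we also require $R$ to be radial. In Theorem~\ref{T1} with $p=q$ and $\delta=1$ we require $R_1=R_2$. The set $\cK_N$ is convex and, by the Arzel\`a--Ascoli theorem, compact for the uniform norm.

An \emph{admissible family} assigns to each $R\in\cK_N$ a nonlinearity
$$\cF(x,U)=\bigl(m_1(x,U)v^p,\ m_2(x,U)u^q\bigr)$$
with smooth $m_i$, and a function $\bU\in C^{1,2}([0,T)\times\overline\Omega)$, with the following properties.
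\begin{itemize}
\item[(A1)] $|m_i-1|+(1+|U|)^{p+q}|\nabla_Um_i|\le1/4$.
\item[(A2)] $\frac12U^*\le\bU\le\frac32U^*$, and the function $\cE:=\bU_t-D\Delta\bU-\cF(x,\bU)+R$ satisfies
$$0\le\cE\le\tau^{-1}\omega\,U^*.$$
\item[(A3)] For each $x_0\in\overline\Omega\setminus K$, the function $\bU$ is smooth for $t<T$ and $(t,x)$ close to $(T,x_0)$, and it satisfies there
$$\partial_t\bu_i>0,\qquad |\nabla\partial_t\bu_i|+\tau|\partial_t^2\bu_i|\le C\,\partial_t\bu_i.$$
\item[(A4)] $m_1,m_2,\bU$ depend continuously on $R$, for locally uniform convergence.
\end{itemize}
By (A1), $\cF$ is cooperative on $[0,\infty)^2$.

\begin{pro}\label{Pa}
In the setting of Theorem~\ref{T1}, let $N\ge1$. For all small $T$, uniformly in $K\subset K_0$, there is an admissible family with $m_1=m_2=a(x)\in1+\mathcal V$ and $\bU(0)=U^*(0)$. If $p=q$ and $\delta=1$, then $\bu_1=\bu_2$.
\end{pro}

\begin{pro}\label{Pb}
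In the setting of Theorem~\ref{T2}, let $N\ge1$ and fix a neighborhood of $0$ in $\mathcal S$. For all small $T$, there is an admissible family with $m_i=1+\phi_i(U)$, where $\phi_i$ is entire and lies in that neighborhood. The function $\bU$ is smooth, and it is radial in the radial case.
\end{pro}

We take these propositions for granted in this section. Given an admissible family and $R\in\cK_N$, consider the auxiliary problem
\begin{equation}\label{aux}
\left\{
\begin{array}{ll}
V_t-D\Delta V=\cF(x,V)-R+\tau^{-2}\chi\,(\bU-V)&\hbox{in }(0,T)\times\Omega,\\
V=0\ \hbox{ on }(0,T)\times\partial\Omega,\qquad V(0)=\zeta\,\bU(0).&
\end{array}\right.
\end{equation}
By (A2) and the first condition in \eqref{KN}, $0$ is a subsolution and $\bU$ is a supersolution. Hence \eqref{aux} has a unique classical solution on $[0,T)$, and $0\le V\le\bU$. The difference $w=\bU-V\ge0$ satisfies
\begin{equation}\label{eqw}
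w_t-D\Delta w+\tau^{-2}\chi w=\cF(x,\bU)-\cF(x,V)+\cE .
\end{equation}
Since $\cF$ is cooperative and $w>0$ on $\partial\Omega$, the strong maximum principle gives
\begin{equation}\label{wpos}
w>0\quad\hbox{in }(0,T)\times\overline\Omega .
\end{equation}
We define
$$\mathcal T(R)=\tau^{-2}\chi\,w,$$
extended by $0$ for $t<0$ and for $x\notin\Omega$.

\begin{lem}\label{Lflat}
There is $N\ge1$, depending only on $p,q,\delta,\Omega,K_0,\zeta$, such that the following holds for all small $T$ and every admissible family on $\cK_N$. The map $\mathcal T$ is continuous from $\cK_N$ into itself, and $w\le\frac14U^*$ on $Z_1$.
\end{lem}

\begin{proof}
All constants and exponents below depend only on the listed data. In particular they do not depend on $N$, $T$, $R$ or $K$.

\smallskip
{\bf Step 1.} {\it A barrier.} Let $\hat w_i=w_i/U_i^*$. Using (A1), (A2), \eqref{eqw} and $0\le V\le\frac32U^*$, we obtain
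\begin{equation}\label{ineqw}
\partial_t\hat w_i-\delta_i\Delta\hat w_i+\tau^{-2}\chi\hat w_i\le\frac{C_0}{\tau}(\hat w_1+\hat w_2)+\frac\omega\tau .
\end{equation}
Let $E=e^{-1/d}$, with $E=0$ on $K$. Then $E\in C^2(\overline\Omega)$ and $\delta_i|\Delta E|\le C_1d^{-4}E$. Set
$$h=B\tau^{-N_0}(E+r\omega),\qquad N_0=2C_0+C_1+2,\quad B\ge1 .$$
Since $(r\omega)_t=-\gamma(1+r)\omega/\tau\ge-\omega/\tau$, we have
$$h_t-\delta_i\Delta h+\tau^{-2}\chi h-\frac{2C_0}{\tau}h-\frac\omega\tau
\ge B\tau^{-N_0}\Bigl[\frac{(C_1+2)E}{\tau}-C_1d^{-4}E-\frac{2\omega}{\tau}+\frac{\chi\,r\omega}{\tau^2}\Bigr].$$
We check that the bracket is nonnegative. If $d\ge r$, this follows from $\omega\le E$ and $d^{-4}\le r^{-4}\le\tau^{-1}$. If $d\le r$, then $\chi=1$. Since $d^{-4}e^{-1/d}$ increases on $(0,1/4]$, we also have $d^{-4}E\le r^{-4}\omega\le\omega/\tau$. So the last term dominates when $T$ is small.

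On the parabolic boundary we have $\hat w_i\le3/2$, and $\hat w_i=0$ where $\zeta=1$. Also, $E$ is bounded below on $\{\zeta\ne1\}$. For $B$ large, the comparison principle applied to \eqref{ineqw} thus yields $\hat w_i\le h$. On $Z_2$ we have $E\le e^2\omega$, so that
\begin{equation}\label{flat}
\hat w_i\le C\tau^{-N_0}\omega\quad\hbox{on }Z_2.
\end{equation}
For small $T$ this gives $w\le\frac14U^*$ on $Z_2$. Hence $\mathcal T(R)$ satisfies the first condition in \eqref{KN}.

\smallskip
{\bf Step 2.} {\it H\"older estimate.} For small $T$, we have $\zeta=1$ on the spatial projection of $Z_2$. There $w(0)=0$, and we extend $w$ by $0$ for $t<0$.

If $Q(t,x)$ does not meet $Z_1$, then $\mathcal T(R)=0$ on it. Otherwise, since $\tau\le r^4$, the part of $Q'=[t-4\tau^2,t]\times B(x,2\tau)$ with nonnegative times lies in $Z_2$. Moreover $\tau$ and $\omega$ vary by bounded factors on $Q'$. By \eqref{eqw} and \eqref{flat},
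$$|w|+|w_t-D\Delta w|\le\tau^{-N_1}\omega\quad\hbox{in }Q'.$$
Rescaled interior $L^s$ estimates, with $s$ large, give $\|w\|_{C^{1/2}(Q(t,x))}\le\tau^{-N_2}\omega$. The Lipschitz constant of $\chi$ on $Q(t,x)$ is at most $C\tau^{-2}$. Hence the second condition in \eqref{KN} holds for $\mathcal T(R)$ with $N=N_2+5$ and $T$ small. The additional symmetries imposed on $\cK_N$ are preserved, by uniqueness for \eqref{aux}.

Finally, by (A4) and Gronwall's lemma, $V$ depends continuously on $R$, uniformly on $[0,T']\times\overline\Omega$ for each $T'<T$. Since the elements of $\cK_N$ tend to $0$ uniformly as $t\to T$, the map $\mathcal T$ is continuous.
\end{proof}

\begin{lem}\label{Lout}
The solution $V$ of \eqref{aux} is bounded near $(T,x_0)$ for each $x_0\in\overline\Omega\setminus K$.
\end{lem}

\begin{proof}
Choose $\rho>0$ and $t_2<T$ such that $\chi=0$ and (A3) holds on $[t_2,T)\times\overline{\mathcal O}$, where $\mathcal O=B(x_0,2\rho)\cap\Omega$. On this set $R=0$. So $V$ is a solution, and $\bU$ a supersolution, of $U_t-D\Delta U=\cF(x,U)$ there.

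Let $t_1\in(t_2,T)$ satisfy $\sqrt{T-t_1}<\rho^2$. For $t_1\le t<T$ and small $\kappa\in(0,1]$, put
$$\varphi=\bigl(\rho^2+\sqrt\tau-|x-x_0|^2\bigr)_+,\qquad \theta=\kappa\varphi^3,\qquad W(t,x)=\bU\bigl(t-\theta(t,x),x\bigr).$$
With the derivatives of $\bu_i$ evaluated at $(t-\theta,x)$, we have
\begin{align*}
\partial_tW_i-\delta_i\Delta W_i-\cF_i(x,W)
&\ge(\delta_i\Delta\theta-\theta_t)\partial_t\bu_i+2\delta_i\nabla\theta\cdot\nabla\partial_t\bu_i-\delta_i|\nabla\theta|^2\partial_t^2\bu_i\\
&\ge\Bigl[\delta_i\Delta\theta-\theta_t-C|\nabla\theta|-C\frac{|\nabla\theta|^2}{\tau+\theta}\Bigr]\partial_t\bu_i .
\end{align*}
Now $-\theta_t=\frac32\kappa\varphi^2\tau^{-1/2}$, $\Delta\theta\ge-C\kappa\varphi^2$, $|\nabla\theta|\le C\kappa\varphi^2$ and $\tau+\theta\ge\tau^{1/3}\kappa^{2/3}\varphi^2$. So the bracket is at least
$$\kappa\varphi^2\bigl(\tfrac32\tau^{-1/2}-C-C\tau^{-1/3}\bigr).$$
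This is nonnegative if $t_1$ is close enough to $T$, independently of $\kappa$.

Fix such a $t_1$. By \eqref{wpos} we can take $\kappa$ so small that $t-\theta\ge t_2$ and $W(t_1)\ge V(t_1)$ in $\mathcal O$. On $\partial B(x_0,2\rho)$ we have $W=\bU\ge V$, and on $\partial\Omega$ we have $V=0$. Therefore $V\le W$ in $[t_1,T)\times\mathcal O$. Since $\theta\ge\kappa(3\rho^2/4)^3$ on $B(x_0,\rho/2)$, the lemma follows from (A2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take $N$ from Lemma~\ref{Lflat}, then $T$ small, and the admissible family given by Proposition~\ref{Pa} or~\ref{Pb}. By Schauder's theorem, $\mathcal T$ has a fixed point $R$. For this $R$ the last two terms of the equation in \eqref{aux} cancel, so that
$$V_t-D\Delta V=\cF(x,V).$$
Thus $V$ solves \eqref{P} with the required nonlinearities and initial data. We have $V\le\frac32U^*$ everywhere and $V=\bU-w\ge\frac14U^*$ on $[0,T)\times K$. Hence $V$ blows up at time $T$ at every point of $K$. By Lemma~\ref{Lout} it blows up nowhere else.
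\end{proof}

\section{Absorbing the force into a weight}

Let
$$L=\begin{pmatrix}-\alpha&p\alpha\\ q\beta&-\beta\end{pmatrix},\qquad \ee=\binom\alpha\beta,\qquad \ee'=\binom p{-q},\qquad \mu=1+\alpha+\beta .$$
Then $L\ee=\ee$ and $L\ee'=-\mu\ee'$. We write $y=(\pi_1y)\ee+(\pi_2y)\ee'$. The functional $\pi_1y=(qy_1+py_2)/(q\alpha+p\beta)$ is positive.

If $\bu_i=U_i^*(1+y_i)$ and $a=1+b$, then
\begin{equation}\label{eqy}
\frac{\tau}{U_i^*}\bigl(\partial_t\bu_i-\delta_i\Delta\bu_i-af_i(\bU)\bigr)
=\bigl[\tau(y_t-D\Delta y)-Ly-b\,\ee-\mathcal N(b,y)\bigr]_i .
\end{equation}
Here $\mathcal N_1=\alpha[(1+b)(1+y_2)^p-1-b-py_2]$, and $\mathcal N_2$ is defined symmetrically. Near $0$, $\mathcal N$ is a convergent power series without constant or linear terms.

\subsection{The linear problem}
The next lemma says that, at each frequency, a time-independent control neutralizes the unstable mode. The point is that the cost is uniform.

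\begin{lem}\label{Lmode}
Let $\Lambda\ge0$, $T>0$, and let $h:[0,T)\to\mathbb C^2$ be bounded and continuous. There is a unique $b\in\mathbb C$ such that the solution of
$$\tau y'=(L-\Lambda\tau D)y+b\,\ee+h,\qquad y(0)=0,$$
is bounded on $[0,T)$. Moreover $|b|+\sup|y|\le C\sup|h|$, with $C=C(p,q,\delta)$.
\end{lem}

\begin{proof}
We use the variable $s=-\log\tau$, so that $\tau y'=y_s$. The matrix $L-\Lambda\tau D$ has positive off-diagonal entries, so the equation preserves order.

If $h=0$ and $b=1$, then $y\ge0$ and
$$(\pi_1y)_s\ge\bigl(1-\Lambda\tau\max(\delta,1)\bigr)\pi_1y+1 .$$
Hence $y$ is unbounded, and this proves uniqueness.

For existence we may assume that $h$ is real and $-\ee\le h\le\ee$. Then $y\ge0$ if $b=1$, and $y\le0$ if $b=-1$. So for each $S>-\log T$ there is $b\in[-1,1]$ with $\pi_1y(S)=0$. It suffices to bound this solution for $s\le S$ by a constant $C(p,q,\delta)$, and then let $S\to\infty$ along a subsequence.

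Put $g=b\ee+h$, so that $-2\ee\le g\le2\ee$. Let $\sigma_1=3/\min(\delta,1)$, and let $\sigma_0\in(0,\sigma_1)$ be fixed below. As long as $\Lambda\tau\ge\sigma_1$, the constants $\ee$ and $-\ee$ are a supersolution and a subsolution, so $-\ee\le y\le\ee$. The range $\sigma_0\le\Lambda\tau\le\sigma_1$ has length at most $\log(\sigma_1/\sigma_0)$ in $s$. Therefore $|y|\le C(\sigma_0)$ up to the first time $s_0\ge-\log T$ at which $\Lambda\tau\le\sigma_0$. For $s_0\le s\le S$ we have
\begin{align*}
\pi_1y(s)&=-\int_s^Se^{s-s'}\pi_1(g-\Lambda\tau Dy)(s')\,ds',\\
\pi_2y(s)&=e^{-\mu(s-s_0)}\pi_2y(s_0)+\int_{s_0}^se^{-\mu(s-s')}\pi_2(g-\Lambda\tau Dy)(s')\,ds'.
\end{align*}
Hence $\sup|y|\le C(\sigma_0)+C\sigma_0\sup|y|$ on $[s_0,S]$. We conclude by taking $\sigma_0$ small.
\end{proof}

\subsection{Proof of Proposition \ref{Pa}}
We regard $\overline\Omega$ as a subset of a large flat torus, and denote Fourier coefficients by $\hat y(t,k)$. Let $\kappa=\gamma/(8N)$. Let $X$ be the space of real functions on $[0,T)\times{\rm torus}$ whose coefficients are continuous in $t$ and satisfy
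$$\|y\|_X=\sum_ke^{|k|^\kappa}\sup_{0\le t<T}|\hat y(t,k)|<\infty .$$
The weight is submultiplicative, so $X$ is a Banach algebra. Each spatial derivative of $y$ is bounded by a constant times $\|y\|_X$.

\smallskip
{\bf Step 1.} {\it Smoothing of $R$.} Fix $0\le\varrho\in C_c^\infty(B(0,1))$ with integral $1$ and $|\hat\varrho(k)|\le Ce^{-|k|^{1/2}}$. Any normalized nonnegative cutoff of Gevrey order less than $2$ will do \cite[Section~1.3]{Ho}. Let $\widetilde R(t,\cdot)$ be the mollification of $R(t,\cdot)$ by $\varrho$ at the scale $\tau^{2N}$. By \eqref{KN}, for small $T$,
\begin{equation}\label{moll}
|\widetilde R_i-R_i|\le\omega\le\tfrac12\tau^{-1}\omega\,U_i^* .
\end{equation}
The $k$-th Fourier coefficient of $\widetilde R(t,\cdot)$ is bounded by
$$C\tau^{-N}\exp\bigl(-\tau^{-\gamma}-\tau^N|k|^{1/2}\bigr).$$
Let $|k|\ge1$. Distinguishing the cases $\tau\ge|k|^{-1/(4N)}$ and $\tau\le|k|^{-1/(4N)}$, we see that
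$$\tfrac12\tau^{-\gamma}+\tau^N|k|^{1/2}\ge\tfrac12|k|^{2\kappa}.$$
Consequently the functions
$$h_i=\tfrac12\omega-\tau\widetilde R_i/U_i^*$$
satisfy $\|h\|_X\to0$ as $T\to0$, uniformly in $R$ and $K$. By dominated convergence, $h\in X^2$ depends continuously on $R$.

\smallskip
{\bf Step 2.} {\it The nonlinear problem.} We look for $y\in X^2$ and a time-independent $b\in X$ such that
\begin{equation}\label{nonlin}
\tau(y_t-D\Delta y)=Ly+b\,\ee+\mathcal N(b,y)+h,\qquad y(0)=0 .
\end{equation}
Lemma~\ref{Lmode}, applied with $\Lambda=|k|^2$, defines a linear operator $\mathcal L:h\mapsto(b,y)$ from $X^2$ to $X^3$. Its norm is bounded independently of $T$. Problem \eqref{nonlin} reads
$$(b,y)=\mathcal L\bigl(h+\mathcal N(b,y)\bigr).$$
Since $X$ is a Banach algebra, the contraction principle gives, for small $T$, a unique small solution. It satisfies $\|(b,y)\|_X\le C\|h\|_X$ and depends continuously on $h$. If $p=q$ and $\delta=1$, then $h_1=h_2$, so $y_1=y_2$ by uniqueness.

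\smallskip
{\bf Step 3.} {\it Conclusion.} Let $a=1+b$ and $\bu_i=U_i^*(1+y_i)$. For small $T$ we have $b\in\mathcal V$, and (A1), (A4) and the bounds on $\bU$ in (A2) hold. By \eqref{eqy} and \eqref{nonlin},
$$\cE=R-\widetilde R+\tfrac12\tau^{-1}\omega\,U^*,$$
so the bounds on $\cE$ follow from \eqref{moll}.

Let $x_0\in\overline\Omega\setminus K$. Near $(T,x_0)$ we have $\widetilde R=0$, hence $h_i=\omega/2$, and $y$ is smooth there. By \eqref{nonlin}, $\tau y_t$ is as small as we wish for small $T$, and its spatial derivatives are bounded. Applying $\tau\partial_t$ to \eqref{nonlin}, we find that $\tau^2y_{tt}$ is bounded too. Since
$$\partial_t\bu_i=\tau^{-1}U_i^*\bigl(\alpha_i(1+y_i)+\tau\partial_ty_i\bigr),$$
property (A3) follows. \qed

\section{Absorbing the force into the nonlinearity}

Put $\xi(x)=x$ if $\Omega$ is an interval, and $\xi(x)=|x|^2$ in the radial case. On functions of $\xi$, the Laplacian acts as $\mathcal D=\partial_\xi^2$ in the first case and as $\mathcal D=4\xi\partial_\xi^2+2n\partial_\xi$ in the second. Let $J$ be a bounded open interval containing $I=\xi(\overline\Omega)$. We use $s=-\log\tau$ as the time variable.

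\subsection{An approximate solution which determines its argument}

\begin{lem}\label{Lchart}
There are $s_0$ and a smooth map $\cU:(s_0,\infty)\times J\to(0,\infty)^2$ with the following properties.

(i) $\cU_i=A_ie^{\alpha_is}(1+y_i)$, where $y$ and all its derivatives in $(s,\xi)$ are $O(e^{-\mu s})$.

(ii) The functions $\Xi_i=(e^s\partial_s\cU_i-\delta_i\mathcal D\cU_i)/f_i(\cU)-1$ and all their derivatives are $O(e^{-Ms})$ for every $M$.

(iii) $\cU$ is a diffeomorphism onto its image, and each derivative of $\cU^{-1}$ is bounded by a power of $e^s$.
\end{lem}

\begin{proof}
By \eqref{eqy}, the equation $\Xi=0$ means $-\tau\partial_\tau y=Ly+\mathcal N(0,y)+\tau D\mathcal Dy$. We solve it by a formal series in the two variables $\tau$ and $\tau^\mu$,
$$y=\sum_{j\ge0,\ l\ge1}\tau^{j+l\mu}y_{jl}(\xi),\qquad y_{01}=\xi\,\ee'.$$
The equation of order $(0,1)$ holds because $L\ee'=-\mu\ee'$. For the other indices we get
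$$-(j+l\mu+L)\,y_{jl}=D\mathcal Dy_{j-1,l}+\hbox{a polynomial in the $y_{j'l'}$ with $j'\le j$, $l'<l$},$$
where $y_{-1,l}=0$. Since $j+l\mu>\mu$, the matrix on the left is invertible. This determines all the $y_{jl}$ as polynomials in $\xi$.

By Borel's lemma there is a smooth function $Y(\tau,\sigma,\xi)$ whose Taylor series at $\tau=\sigma=0$ is $\sum\tau^j\sigma^ly_{jl}(\xi)$. Let $y=Y(e^{-s},e^{-\mu s},\xi)$. Then (i) holds. Also, $\Xi$ is a smooth function of $(e^{-s},e^{-\mu s},\xi)$ which vanishes to infinite order when the first two variables vanish. This gives (ii).

To prove (iii), define a diffeomorphism $\Theta:(0,\infty)^2\to\R^2$ by
$$\Theta(U)=(S,\,e^{\mu S}S'),\qquad\hbox{where}\quad \bigl(\log(u/A_1),\log(v/A_2)\bigr)=S\,\ee+S'\ee' .$$
Since $\mu>1$, we have $\log(1+y_i)=e^{-\mu s}\xi\,\ee'_i+O(e^{-(\mu+1)s})$. Hence
$$\Theta(\cU(s,\xi))=(s,\xi)+O(e^{-s}),$$
and these estimates can be differentiated any number of times. For $s_0$ large, $\Theta\circ\cU$ is therefore injective on the convex set $(s_0,\infty)\times J$, and its inverse has bounded derivatives of all positive orders. The derivatives of $\Theta$ at $\cU(s,\xi)$ are bounded by powers of $e^s$, and (iii) follows.
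\end{proof}

\subsection{Approximation by entire functions}
Set
$$\varpi(U)=\exp\bigl(-|u/A_1|^{\gamma/\alpha}\bigr).$$
Since $\gamma\le\alpha$, we have $\varpi(U')\le Ce^{C|U-U'|}\varpi(U)$. By Lemma~\ref{Lchart}(i),
\begin{equation}\label{compar}
C^{-1}\omega\le\varpi(\cU(s,\xi))\le C\omega .
\end{equation}

Fix $\eta\in C_c^\infty(B(0,1))$ on $\R^2$ with $\sum_{j\in\mathbb Z^2}\eta(\cdot-j)=1$. Given numbers $\eps_j\in(0,1]$ and a bounded continuous function $g$ on $\R^2$, put
$$g_j=\eta(\cdot-j)\,g,\qquad Pg=\sum_{j\in\mathbb Z^2}\Gamma_{\eps_j}*g_j,\qquad \Gamma_\eps(U)=\frac1{\pi\eps^2}\,e^{-U\cdot U/\eps^2}.$$

\begin{lem}\label{Lent}
The function $Pg$ is entire. With constants independent of $g$ and $(\eps_j)$,
\begin{gather}
|\nabla^kPg(U)|\le C_k\sum_je^{-|U-j|}\min\bigl(\|\nabla^kg_j\|_\infty,\ \eps_j^{-k}\|g_j\|_\infty\bigr),\qquad k\ge0,\label{P1}\\
|Pg-g|(U)\le C\,\varpi(U)\,\sup_j\frac{\eps_j^{1/4}\|g_j\|_{C^{1/4}}}{\varpi(j)} .\label{P2}
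\end{gather}
\end{lem}

\begin{proof}
For $U\in\mathbb C^2$ and real $Y$ with $|Y|\ge5|U|+2$, we have $|\Gamma_\eps(U-Y)|\le e^{-|Y|^2/2}$. So the series converges locally uniformly on $\mathbb C^2$.

For real $U$, the value $g_j(U-Y)$ vanishes unless $|U-j|\le1+|Y|$. Moreover, for every $M$,
$$\int|\nabla^k\Gamma_\eps|\,e^{M|Y|}dY\le C_{k,M}\,\eps^{-k},\qquad \int\Gamma_\eps\,|Y|^{1/4}e^{M|Y|}dY\le C_M\,\eps^{1/4}.$$
The first bound gives \eqref{P1}. The second gives
$$|\Gamma_{\eps_j}*g_j-g_j|(U)\le C_M\,\eps_j^{1/4}\|g_j\|_{C^{1/4}}\,e^{-M|U-j|}.$$
Summing over $j$ with $M$ large, we obtain \eqref{P2}.
\end{proof}

\subsection{Proof of Proposition \ref{Pb}}
We take $\bU(t,x)=\cU(s,\xi(x))$, independently of $R$. Let $c_0=1/(2\max(\alpha,\beta))$. By Lemma~\ref{Lchart}(i), for small $T$, property (A3) and the bounds on $\bU$ in (A2) hold, and
\begin{equation}\label{fbound}
f_i(\bU)\le U_i^*/(c_0\tau).
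\end{equation}

Fix $\vartheta\in C_c^\infty(J)$ with $\vartheta=1$ on $I$. Let $g(s,\xi)$ be a function vanishing for $s\le s_0+1$. We denote by $g^\sharp$ the function $(\vartheta g)\circ\cU^{-1}$, extended by $0$ to $\R^2$. Its support is a closed subset of $\R^2$ contained in the open image of $\cU$. On that image, $|U|$ is comparable to a positive power of $e^s$.

\smallskip
{\bf Step 1.} {\it Removing the residual $\Xi$.} For large $s_1$, let
$$g^0_i=\bigl[\chi_0(s_1-s)\,(\Xi_i-\tfrac12c_0\omega)\bigr]^\sharp .$$
By Lemma~\ref{Lchart}(ii) and (iii), $g_i^0\in\mathcal S$ and $g_i^0\to0$ in $\mathcal S$ as $s_1\to\infty$. By \eqref{P1}, the operators $P$ are bounded on $\mathcal S$, uniformly with respect to $(\eps_j)$. So we can fix $s_1$ such that $Pg_i^0$ lies in any prescribed neighborhood of $0$ in $\mathcal S$, for every choice of $(\eps_j)$.

By \eqref{P2} and \eqref{compar}, we can then choose $(\eps_j)$ so small that the corresponding operator $P^0$ satisfies
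\begin{equation}\label{err0}
|P^0g_i^0-g_i^0|\le\tfrac14c_0\omega\quad\hbox{at the points }\cU(s,\xi).
\end{equation}
From now on $T\le e^{-s_1}$, so that $g_i^0(\bU)=\Xi_i-\frac12c_0\omega$.

\smallskip
{\bf Step 2.} {\it Encoding $R$.} We view $R$ as a function of $(s,\xi)$. In the radial case we extend it evenly to $\xi<0$; the substitution $|x|=|\xi|^{1/2}$ lowers the H\"older exponent from $1/2$ to $1/4$. Let
$$g_i^R=\bigl[R_i/f_i(\cU)\bigr]^\sharp,$$
and write $\langle j\rangle=1+|j|$. By \eqref{KN}, \eqref{compar} and Lemma~\ref{Lchart}(iii), there is $M$, independent of $R$ and of small $T$, such that
$$\|(g_i^R)_j\|_{C^{1/4}}\le\langle j\rangle^M\varpi(j).$$
Furthermore, $(g^R_i)_j=0$ unless $B(j,1)$ meets $\cU([-\log T,\infty)\times J)$. Along the indices for which this happens, $\varpi(j)$ decays faster than any power of $|j|$. The smallest such $|j|$ tends to $\infty$ as $T\to0$.

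Let $P^1$ be the operator with $\eps_j=\langle j\rangle^{-4M-4}$. By \eqref{P1}, $P^1g_i^R\to0$ in $\mathcal S$ as $T\to0$, uniformly in $R$. By dominated convergence, $P^1g_i^R$ depends continuously on $R$. By \eqref{P2} and \eqref{compar}, for small $T$,
\begin{equation}\label{err1}
|P^1g_i^R-g_i^R|\le\tfrac14c_0\omega\quad\hbox{at the points }\cU(s,\xi).
\end{equation}

\smallskip
{\bf Step 3.} {\it Conclusion.} Set $\phi_i=P^0g_i^0+P^1g_i^R$. These functions are entire and as small as we wish in $\mathcal S$. In particular (A1) and (A4) hold. Finally,
\begin{align*}
\cE_i&=f_i(\bU)\bigl(\Xi_i-\phi_i(\bU)\bigr)+R_i\\
&=f_i(\bU)\Bigl[\tfrac12c_0\omega+\bigl(g_i^0-P^0g_i^0+g_i^R-P^1g_i^R\bigr)(\bU)\Bigr].
\end{align*}
By \eqref{err0} and \eqref{err1}, the bracket lies in $[0,c_0\omega]$. Together with \eqref{fbound}, this proves (A2). \qed

\section{Proof of Theorem \ref{T3} and of Corollary \ref{C}}

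Let $H(t,x)$ be the fundamental solution of $\partial_t-\delta\Delta$. We write $Q_\ell(t,x)=(t-\ell^2,t)\times B(x,\ell)$.

\begin{lem}\label{Lkap}
Under the assumptions of Theorem~\ref{T3}, let $\overline B(x,2\ell)\subset\mathcal O$ and $t_0+\ell^2<t<T$. Then
$$u(t,x)\le C\ell^{-2\alpha}+\iint_{Q_\ell(t,x)}H(t-s,x-y)\,F(u,v)(s,y)\,dy\,ds,$$
with $C=C(n,p,q,\delta,c_1)$. The analogous estimate holds for $v$.
\end{lem}

\begin{proof}
We first recall Kaplan's estimate (cf.~\cite[Proposition~3.1]{MST}). If $\overline B(y,2\rho)\subset\mathcal O$ and $t_0<s<T-\rho^2$, then
\begin{equation}\label{kap}
\rho^{-n}\int_{B(y,\rho)}u(s)\le C\rho^{-2\alpha},\qquad \rho^{-n}\int_{B(y,\rho)}v(s)\le C\rho^{-2\beta}.
\end{equation}
Indeed, only the inequalities $F\ge c_1v^p$ and $G\ge c_1u^q$ are used, so by scaling we may take $\rho=1$. Let $z_1,z_2$ be the averages of $u,v$ against the first Dirichlet eigenfunction of $B(y,2)$. They satisfy
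$$z_1'\ge c_1z_2^p-Cz_1,\qquad z_2'\ge c_1z_1^q-Cz_2$$
on a time interval of length $1$. If one of them were large initially, both would be large at time $1/2$, and they would blow up before time $1$. This proves \eqref{kap}.

We apply \eqref{kap} with $\rho=\frac12\sqrt{t-s}$. A covering argument gives
$$\int_{B(x,\ell)}u(s)\le C\ell^n(t-s)^{-\alpha},\qquad t-\ell^2\le s<t.$$
Let $\psi$ be a standard cutoff, supported in $B(x,\ell)$ and equal to $1$ on $B(x,\ell/2)$. Write Duhamel's formula for $\psi u$ from the time $t-\ell^2$, using
$$(\partial_t-\delta\Delta)(\psi u)=\psi F-2\delta\,{\rm div}(u\nabla\psi)+\delta u\Delta\psi .$$
The initial term is at most $C\ell^{-2\alpha}$. The terms containing derivatives of $\psi$ are at most
$$C\ell^{-2}\int_{t-\ell^2}^te^{-c\ell^2/(t-s)}(t-s)^{-\alpha}\,ds\le C\ell^{-2\alpha}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $X_i=-e^{c_2t}\partial_eu_i>0$ and $M_i=u_i^{1/\alpha_i}$. The strict monotonicity implies $u_i>0$. By \eqref{class},
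\begin{equation}\label{lin}
\partial_tX_1-\delta\Delta X_1\ge F_vX_2\ge0,\qquad \partial_tX_2-\Delta X_2\ge G_uX_1\ge0
\end{equation}
in the strong sense. Fix $x_0\in\mathcal O$ and $\rho\in(0,1)$ with $\overline B(x_0,2\rho)\subset\mathcal O$ and $T-\rho^2>t_0$. By \eqref{lin} and the maximum principle, $X_1,X_2\ge c_3>0$ in $\mathcal Q=(T-\rho^2,T)\times B(x_0,\rho)$. On $\mathcal Q$ we now let $d$ denote the function
$$d(t,x)=\min\bigl(\rho-|x-x_0|,\ (t-T+\rho^2)^{1/2}\bigr)\le1.$$

\smallskip
{\bf Step 1.} {\it Gain of a fixed factor.} Fix $\eta\in(0,1)$ with $\lambda_1:=(1-\eta)^2\lambda>1$. We claim that there are $L_0>0$ and $\kappa\in(0,1)$ such that the following holds for all large $L_1$. Suppose that $M_1d^2\ge L_1$ at $(t,x)\in\mathcal Q$, and put $\ell^2=L_0/M_1(t,x)$. Then there is a point $(s,y)\in\overline{Q_\ell(t,x)}$ with
\begin{equation}\label{gain}
M_2(s,y)\ge\kappa M_1(t,x),\qquad \frac{X_2}{u_2}(s,y)\le\frac1{\lambda_1}\,\frac{X_1}{u_1}(t,x).
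\end{equation}
The same statement holds with the indices exchanged.

Write $M=M_1(t,x)$. Then $M\ge L_1$ and $\ell\le(L_0/L_1)^{1/2}d(t,x)$. Choose $L_0$ such that the term $C\ell^{-2\alpha}$ in Lemma~\ref{Lkap} is at most $\frac\eta2M^\alpha$. The part of $Q_\ell$ where $M_2<\kappa M$ contributes to the integral in that lemma at most
$$c_2\ell^2\bigl(1+(\kappa M)^{\alpha+1}\bigr)\le\tfrac\eta2M^\alpha,$$
provided $\kappa$ is small and $L_1$ is large. Hence, with $\Sigma=Q_\ell\cap\{M_2\ge\kappa M\}$,
\begin{equation}\label{hed}
(1-\eta)\,u(t,x)\le\iint_\Sigma H(t-s,x-y)\,F\,dy\,ds .
\end{equation}

Let $k$ be a large constant. By the maximum principle, the Dirichlet heat kernel of $B(x,k\ell)$ with pole $x$ is at least $H(t-s,x-y)-H(t-s,k\ell e)$ when $t-s\le\ell^2$. On $Q_\ell$ this is at least $(1-\eta)H(t-s,x-y)$, if $k=k(n,\delta,\eta)$ is large enough. For large $L_1$ we have $B(x,k\ell)\subset B(x_0,\rho)$, and $v\ge c_2$ on $\Sigma$. Therefore, by \eqref{lin}, \eqref{class} and \eqref{hed},
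$$X_1(t,x)\ge(1-\eta)\lambda\iint_\Sigma H\,F\,\frac{X_2}{v}\ \ge\ \lambda_1\,u(t,x)\,\inf_\Sigma\frac{X_2}{v}.$$
This proves the claim.

\smallskip
{\bf Step 2.} {\it A weighted minimum.} Choose $\nu>0$ with $\lambda_1\kappa^\nu>1$, and let $\sigma=2\nu+2\max(\alpha,\beta)$. Then fix $L_1\ge1$ so large that the claim holds and
$$\lambda_2:=\lambda_1\kappa^\nu\bigl(1-(L_0/L_1)^{1/2}\bigr)^\sigma>1 .$$
Set
$$\Phi_i=\frac{X_i}{u_i}\,M_i^{-\nu}d^{-\sigma}.$$
At points where $M_id^2\le L_1$ we have $\Phi_i\ge c_4:=c_3L_1^{-\sigma/2}$. At any other point $(t,x)$ we use \eqref{gain} and $d(s,y)\ge d(t,x)-\ell$. We find a point $(s,y)\in\mathcal Q$ with $s\le t$ and
$$\Phi_{3-i}(s,y)\le\Phi_i(t,x)/\lambda_2 .$$

For $T'<T$, the infimum $m$ of $\min(\Phi_1,\Phi_2)$ over $\mathcal Q\cap\{t\le T'\}$ is positive. If $m<c_4$, the above applied to a minimizing sequence gives $m\le m/\lambda_2$, which is absurd. Hence $\Phi_1,\Phi_2\ge c_4$ in $\mathcal Q$. It follows that
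$$\partial_e\bigl(u_i^{-\nu/\alpha_i}\bigr)\ge c>0\quad\hbox{in }(T-\rho^2/2,T)\times B(x_0,\rho/2).$$
Integrating from $x-\rho e/4$ to $x$, we obtain $u_i^{-\nu/\alpha_i}(t,x)\ge c\rho/4$ for $x\in B(x_0,\rho/4)$. So $x_0$ is not a blow-up point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) We use the moving plane argument of \cite{FM}. Fix $t_1<T$ close to $T$. Then $u(t_1),v(t_1)\in C^1(\overline\Omega)$ are positive in $\Omega$, and their outer normal derivatives are negative by Hopf's lemma. For a unit vector $e$, let
$$\Sigma(e,\eps)=\bigl\{x\in\Omega:\ x\cdot e>\max\nolimits_{y\in\overline\Omega}\,y\cdot e-\eps\bigr\}.$$
At a maximum point of $y\cdot e$ on $\overline\Omega$, the outer normal is $e$. By compactness there is $\eps_0>0$ such that, for every $e$, we have $\partial_eu_i(t_1)<0$ in $\Sigma(e,2\eps_0)$, and the outer normal makes an acute angle with $e$ on $\partial\Omega\cap\overline{\Sigma(e,2\eps_0)}$.

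For $\eps\le\eps_0$, the reflection $x\mapsto x^\eps$ across the base of $\Sigma(e,\eps)$ therefore maps this cap into $\Omega$, and $U(t_1,x)\le U(t_1,x^\eps)$ in the cap. Since the system is cooperative, this inequality persists on $[t_1,T)$. Hence $\partial_eu_i\le0$ in $[t_1,T)\times\Sigma(e,\eps_0)$. The inequality is strict, by \eqref{lin} and the strong maximum principle. By Theorem~\ref{T3}, no point of $\Sigma(e,\eps_0)$ is a blow-up point.

Now let $x_0\in\partial\Omega$. By convexity, $x_0$ maximizes $y\cdot e$ on $\overline\Omega$, where $e$ is the outer normal at $x_0$. For small $\eps>0$ we have $x_0-\eps e\in\Sigma(e,\eps_0)$, and $U(t,x)\le U(t,x-\eps e)$ for $x\in\Omega$ near $x_0$. So $x_0$ is not a blow-up point. Since the blow-up set is closed, (i) follows.

(ii) Reflection across the planes $\{x_1=c\}$, $c>0$, and the strong maximum principle give $\partial_{x_1}u,\partial_{x_1}v<0$ in $\Omega\cap\{x_1>0\}$ for $t$ close to $T$. We conclude by Theorem~\ref{T3}, symmetry, and (i).

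(iii) This follows from (i) and Theorem~\ref{T2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV} D. Andreucci, M.A. Herrero, J.J.L. Vel\'azquez, Liouville theorems and blow up behaviour in semilinear reaction diffusion systems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 1--53.

\bibitem{CHM} T. Cazenave, Z. Han, Y. Martel, Blowup on an arbitrary compact set for a Schr\"odinger equation with nonlinear source term, arXiv:1906.02983.

\bibitem{CMZ} T. Cazenave, Y. Martel, L. Zhao, Solutions blowing up on any given compact set for the energy subcritical wave equation, arXiv:1812.03949.

\bibitem{CM} X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, J. Differential Equations 78 (1989), 160--190.

\bibitem{CZ} T. Cheng, G.-F. Zheng, Some blow-up problems for a semilinear parabolic equation with a potential, arXiv:0705.1828.

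\bibitem{CER} C. Cort\'azar, M. Elgueta, J.D. Rossi, The blow-up problem for a semilinear parabolic equation with a potential, arXiv:math/0607055.

\bibitem{FG} A. Friedman, Y. Giga, A single point blow-up for solutions of semilinear parabolic systems, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 65--79.

\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem{FIM} Y. Fujishima, K. Ishige, H. Maekawa, Blow-up set of type I blowing up solutions for nonlinear parabolic systems, Math. Ann. 369 (2017), 1491--1525.

\bibitem{GV} V.A. Galaktionov, J.L. V\'azquez, Regional blow up in a semilinear heat equation with convergence to a Hamilton--Jacobi equation, SIAM J. Math. Anal. 24 (1993), 1254--1276.

\bibitem{GNZ} T.-E. Ghoul, V.T. Nguyen, H. Zaag, Construction and stability of blowup solutions for a non-variational semilinear parabolic system, arXiv:1610.09883.

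\bibitem{GK} Y. Giga, R.V. Kohn, Nondegeneracy of blowup for semilinear heat equations, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{GS} J.-S. Guo, Ph. Souplet, Excluding blowup at zero points of the potential by means of Liouville-type theorems, arXiv:1605.03558.

\bibitem{GPWY} Y. Guo, S. Peng, W. Wang, T. Yuan, The parabolic Lane--Emden conjecture for $n\ge6$, arXiv:2612.25960.

\bibitem{He} L.I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Is} V. Isakov, Inverse parabolic problems with the final overdetermination, Comm. Pure Appl. Math. 44 (1991), 185--209.

\bibitem{KL} S. Kichenassamy, W. Littman, Blow-up surfaces for nonlinear wave equations, I, Comm. Partial Differential Equations 18 (1993), 431--452.

\bibitem{KV} R. Killip, M. Visan, Smooth solutions to the nonlinear wave equation can blow up on Cantor sets, arXiv:1103.5257.

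\bibitem{La} A.A. Lacey, Global blow-up of a nonlinear heat equation, Proc. Roy. Soc. Edinburgh Sect. A 104 (1986), 161--167.

\bibitem{LS} K. Le Balc'h, Ph. Souplet, Blow-up for weakly superlinear heat equations and blow-up controllability of the linear heat equation, arXiv:2606.30279.

\bibitem{MST} N. Mahmoudi, Ph. Souplet, S. Tayachi, Improved conditions for single-point blow-up in reaction-diffusion systems, J. Differential Equations 259 (2015), 1898--1932.

\bibitem{Me} F. Merle, Solution of a nonlinear heat equation with arbitrarily given blow-up points, Comm. Pure Appl. Math. 45 (1992), 263--300.

\bibitem{MZ} F. Merle, H. Zaag, Behavior rigidity near non-isolated blow-up points for the semilinear heat equation, arXiv:2103.12795.

\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems, second edition, Birkh\"auser, 2019.

\bibitem{Ru} W. Rundell, Determination of an unknown non-homogeneous term in a linear partial differential equation from overspecified boundary data, Applicable Anal. 10 (1980), 231--242.

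\bibitem{So} Ph. Souplet, Single-point blow-up for a semilinear parabolic system, J. Eur. Math. Soc. 11 (2009), 169--188.

\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{Ve} J.J.L. Vel\'azquez, Estimates on the $(n-1)$-dimensional Hausdorff measure of the blow-up set for a semilinear heat equation, Indiana Univ. Math. J. 42 (1993), 445--476.

\bibitem{We} F.B. Weissler, Single point blow-up for a semilinear initial value problem, J. Differential Equations 55 (1984), 204--224.

\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Za} H. Zaag, A Liouville theorem and blowup behavior for a vector-valued nonlinear heat equation with no gradient structure, Comm. Pure Appl. Math. 54 (2001), 107--133.

\end{thebibliography}

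\end{document}
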